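\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=3.2cm,vmargin=4cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of Plateau's laws in the Heisenberg group]{Failure of
Plateau's laws for area-minimizing partitions of the sub-Riemannian
Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
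We show that Plateau's laws do not hold in the sub-Riemannian
Heisenberg group $\hh^1$. We construct an area-minimizing cone in which
five chambers, nine interfaces and six triple curves meet at one point,
with the incidences of a triangular prism. We also find area-minimizing
partitions with a prescribed Lipschitz triple curve, which may have a
dense set of corners, and partitions with no conical blow-up at a given
point. An explicit tetrahedral minimizing cone is obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

The way in which soap films can meet in Euclidean space is described by
Plateau's laws. Three sheets meet at equal angles along $C^1$ curves,
and these curves meet only in fours, at isolated points. Hence at most
four regions touch any given point. Almgren \cite{almgren} developed the
existence and almost everywhere regularity theory of minimizing clusters,
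and the laws were proved by Taylor \cite{taylor}. One step in her proof is
to discard all the stationary cones except the plane, the triple junction
and the cone over the tetrahedron. The cone over the triangular prism,
which has five chambers, is one of those discarded. Lawlor and Morgan
\cite{lm} and Brakke \cite{brakke} introduced paired calibrations to prove
the minimality of singular cones. This method also gives minimizing cones
in $\rr^3$ with five \cite{lm} and six \cite{ss} chambers, when area is
replaced by the energy of a specially designed anisotropic norm.

Much less is known in sub-Riemannian geometry. In the Grushin plane, which
is a two-dimensional quotient of the Heisenberg group $\hh^1$, Franceschi
and Stefani \cite{fs} found that symmetric double bubbles obey the
$120$-degree rule after a change of coordinates. Franceschi, Pratelli and
Stefani \cite{fps} then proved that all minimal clusters in that plane have
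only triple junctions, so that the Euclidean picture persists there. In the
Heisenberg groups, Novaga, Paolini, Stepanov and Tortorelli \cite{npst}
established the existence of generalized isoperimetric clusters, by a method
that gives no information on their regularity. The case of a single interface
in $\hh^1$ has been studied by Cheng, Hwang and Yang \cite{chy}, Ritor\'e and
Rosales \cite{rr}, Ritor\'e \cite{ritore}, and Nicolussi Golo and Ritor\'e
\cite{ngr}, among others. These works show that a minimizing surface need not
be $C^2$, or even $C^1$, but they do not treat junctions of three or more
chambers. We know of no previous result on the validity of Plateau's laws
for such junctions in $\hh^1$.

Our purpose is to prove that these laws fail for the standard, rotationally
invariant, perimeter of $\hh^1$. Both the regularity of the triple curves and
the bound on the number of chambers at a point are false. All our partitions
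minimize area in every bounded open set, among all competitors of locally
finite perimeter with the same boundary values.

Minimality is obtained from a paired calibration by horizontal vector fields.
The Euclidean plane contains no more than three equidistant points, so that
left-invariant fields cannot calibrate four mutually adjacent chambers. We use
instead fields that are constant on vertical wedges and jump across the walls
between them. In each wedge their values are vertices of a unit equilateral
triangle, but the triangle, and the vertex assigned to each chamber, change from
one wedge to the next. For a single surface, vertically invariant calibrations
with jumps across vertical planes appear in \cite{rr} and \cite{ritore}. The
criterion that we need is proved in section~\ref{sec:prelim}.

In section~\ref{sec:one} we deal with three chambers. Given any nonnegative
function $g$ on $\rr$ with Lipschitz constant less than $1/\sqrt3$, we build an
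area-minimizing partition whose triple curve projects to the graph $x=g(y)$
(Proposition~\ref{prop:one}). Suitable choices of $g$ yield a two-parameter
family of minimizing cones, triple curves with no $C^1$ subarc, and points at
which the blow-ups are neither unique nor conical.

Section~\ref{sec:several} contains the main result, Theorem~\ref{thm:main}:
\emph{there is an area-minimizing conical partition of $\hh^1$ with five
chambers}. Its interfaces are piecewise quadratic graphs over the $xy$-plane,
and they meet as in the cone over the edges of a triangular prism. The same
pieces give an area-minimizing cone of tetrahedral type.

It follows that a classification of the singularities of minimizing partitions
in $\hh^1$ has to include a combinatorial type which is absent from Taylor's
list. We do not know whether six chambers can meet at a point, nor whether
a five-fold point occurs in some bounded isoperimetric cluster.

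\section{Preliminaries}
\label{sec:prelim}

We write the points of $\hh^1=\rr^2\times\rr$ as $(z,t)$, with $z=(x,y)$. The
group law is
\[
(x,y,t)*(x',y',t')=(x+x',\,y+y',\,t+t'+x'y-xy'),
\]
and the horizontal distribution has the left-invariant orthonormal frame
\[
X=\partial_x+y\,\partial_t,\qquad Y=\partial_y-x\,\partial_t.
\]
We identify the horizontal vector $aX+bY$ with $(a,b)\in\rr^2$, and set
$J(a,b):=(-b,a)$. The divergence of a horizontal field $U=(a,b)$ is
$\divv U=Xa+Yb$. The symbol $\nabla$ always stands for the Euclidean gradient
of a function of $z$. The \emph{dilations} are
$\delta_\lambda(z,t):=(\lambda z,\lambda^2t)$, $\lambda>0$, and a \emph{cone}
is a set invariant under all of them.

Angles will be measured in degrees. We put $e_\psi:=(\cos\psi,\sin\psi)$, and
denote by
\[
x_\psi:=\scal{z,e_\psi},\qquad y_\psi:=\scal{z,Je_\psi}
\]
the rotated coordinates. The \emph{ray} $\theta$ is $\{re_\theta:r\ge0\}$, and
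the \emph{sector} $(\theta_1,\theta_2)$ is
$\{re_\theta:r>0,\ \theta_1<\theta<\theta_2\}$. Closed sectors are written with
square brackets.

The \emph{perimeter} of a measurable set $E$ in an open set $\Omega$ is
\[
|\partial E|(\Omega):=\sup\Big\{\int_E\divv U\,dz\,dt:
U\in C^1_c(\Omega,\rr^2),\ |U|\le1\Big\}.
\]
If it is finite whenever $\Omega$ is bounded, then $|\partial E|$ is a Radon
measure, and there is an \emph{outer horizontal unit normal} $\nu_E$ such that
\begin{equation}
\label{eq:div}
\int_E\divv U\,dz\,dt=\int\scal{U,\nu_E}\,d|\partial E|,
\qquad U\in C^1_c(\hh^1,\rr^2).
\end{equation}
We shall use the structure theory of Franchi, Serapioni and Serra Cassano
\cite[Theorem~4.1 and \S7]{fssc} in the following form. There is a Borel measure
$\Sp$, a fixed multiple of a three-dimensional spherical Hausdorff measure, such
that for every set $E$ of locally finite perimeter, with reduced boundary
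$\partial^*E$,
\begin{enumerate}
\item[(a)] $|\partial E|$ is the restriction of $\Sp$ to $\partial^*E$;
\item[(b)] if $p\in\partial^*E$, then $\delta_{1/r}(p^{-1}*E)$ converges in
$L^1_{\rm loc}$, as $r\to0$, to the halfspace
$\{(z,t):\scal{z,\nu_E(p)}<0\}$;
\item[(c)] at $\Sp$-almost every $p\notin\partial^*E$ the same sets converge to
$\emptyset$ or to $\hh^1$.
\end{enumerate}

A \emph{partition} is a finite family $\E=(E_1,\dots,E_n)$ of sets of locally
finite perimeter, its \emph{chambers}, which are pairwise disjoint and cover
$\hh^1$ up to Lebesgue null sets. Its \emph{area} is the measure
$\mu_\E:=\frac12\sum_i|\partial E_i|$. We say that $\E$ is
\emph{area-minimizing} if
\[
\mu_\E(\Omega)\le\mu_\F(\Omega)
\]
for every bounded open set $\Omega$ and every partition $\F=(F_1,\dots,F_n)$
that agrees with $\E$ outside a compact subset of $\Omega$.

Let $E_{ij}:=\partial^*E_i\cap\partial^*E_j$ for $i\ne j$. By (b) and (c), at
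$\Sp$-almost every point of $\partial^*E_i$ each chamber blows up to
$\emptyset$, to $\hh^1$ or to a halfspace through the origin. These limits form a
partition, and the limit of $E_i$ is a halfspace. Hence the point lies in
$E_{ij}$ for exactly one $j$, and $\nu_{E_j}=-\nu_{E_i}$ there. By (a), it follows
that
\begin{equation}
\label{eq:pairs}
\begin{aligned}
\mu_\E(B)&=\sum_{i<j}\Sp(E_{ij}\cap B),\\
\sum_i\int\scal{U_i,\nu_{E_i}}\,d|\partial E_i|
&=\sum_{i<j}\int_{E_{ij}}\scal{U_i-U_j,\nu_{E_i}}\,d\Sp,
\end{aligned}
\end{equation}
for all Borel sets $B$ and all continuous horizontal fields $U_1,\dots,U_n$ with
compact support.

The next criterion is a horizontal version of the paired calibrations of
\cite{lm} and \cite{brakke}. Discontinuous fields are handled by approximation,
as is done for a single set in \cite[Theorem~2.1]{bsv}.

\begin{theorem}
\label{thm:cal}
Let $\E$ be a partition with $n$ chambers. Let
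$\phi_1,\dots,\phi_n:\rr^2\to\rr$ be Lipschitz functions, of class $C^1$ in an
open set $G$. Assume that, for all $i<j$,
\begin{enumerate}
\item $|\nabla(\phi_i-\phi_j)|\le1$ almost everywhere in $\rr^2$, and
\item for $\Sp$-almost every $(z,t)\in E_{ij}$ we have $z\in G$ and
$\nu_{E_i}(z,t)=J\nabla(\phi_i-\phi_j)(z)$.
\end{enumerate}
Then $\E$ is area-minimizing.
\end{theorem}

\begin{proof}
Let $\F$ agree with $\E$ outside a compact set $K\subset\Omega$. Choose
$\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$. Let
$\phi_i^\eps$ be the convolution of $\phi_i$ with a standard nonnegative
mollifier in $\rr^2$, and put $V_i^\eps(z,t):=J\nabla\phi_i^\eps(z)$. These
horizontal fields are smooth. Since they do not depend on $t$,
\[
\divv V_i^\eps=-(\phi_i^\eps)_{yx}+(\phi_i^\eps)_{xy}=0.
\]
Moreover $|V_i^\eps-V_j^\eps|\le1$ everywhere, by (1).

As $\divv(\zeta V_i^\eps)$ vanishes on $K$, it has the same integral over $E_i$
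and over $F_i$. We add these equalities and use \eqref{eq:div} and
\eqref{eq:pairs} to get
\[
\sum_{i<j}\int_{E_{ij}}\zeta\,\scal{V_i^\eps-V_j^\eps,\nu_{E_i}}\,d\Sp
=\sum_{i<j}\int_{F_{ij}}\zeta\,\scal{V_i^\eps-V_j^\eps,\nu_{F_i}}\,d\Sp
\le\int\zeta\,d\mu_\F.
\]
When $\eps\to0$, the fields $V_i^\eps$ converge pointwise to $J\nabla\phi_i$ on
$G\times\rr$. By (2) and dominated convergence, the left side tends to
$\int\zeta\,d\mu_\E$. Finally $\mu_\E=\mu_\F$ outside $K$, so that $1-\zeta$ has
the same integral over $\Omega$ for both measures. Hence
$\mu_\E(\Omega)\le\mu_\F(\Omega)$.
\end{proof}

We now explain how (2) is checked on graphs. If $u$ is locally Lipschitz, the
Euclidean divergence theorem gives
\begin{equation}
\label{eq:graph}
\int_{\{t>u\}}\divv U\,dz\,dt=\int_{\rr^2}\scal{U(z,u(z)),\nabla u+Jz}\,dz.
\end{equation}
Thus $\{t>u\}$ has locally finite perimeter, its perimeter measure is the lift
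of $|\nabla u+Jz|\,dz$ to the graph, and its outer normal has the direction of
$\nabla u+Jz$. We call $u$ a \emph{sheet with direction $e_\psi$} over an open
set if, almost everywhere in that set,
\[
\nabla u+Jz=\sigma\,Je_\psi\qquad\text{with }\sigma\ge0.
\]
Where such a sheet has $E_i$ immediately above it and $E_j$ immediately below
it, we have $\nu_{E_i}=Je_\psi$. The equality in (2) then reduces to
\begin{equation}
\label{eq:cond}
\nabla(\phi_i-\phi_j)=e_\psi.
\end{equation}
Our sheets come from the familiar graphs ruled by horizontal lines with parallel
projections (see \cite{chy}, \cite{rr}). For $h$ locally Lipschitz, the identity
$Jz=x_\psi Je_\psi-y_\psi e_\psi$ shows that
\begin{equation}
\label{eq:ruled}
u=x_\psi y_\psi+h(y_\psi)\quad\Longrightarrow\quad
\nabla u+Jz=\big(2x_\psi+h'(y_\psi)\big)\,Je_\psi.
\end{equation}

Locally Lipschitz functions $u_1\ge\dots\ge u_{n-1}$ on $\rr^2$ define a
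partition by
\begin{equation}
\label{eq:stack}
E_i:=\{u_i<t<u_{i-1}\},\qquad\text{where } u_0:=+\infty,\quad u_n:=-\infty.
\end{equation}
By \eqref{eq:graph}, its area vanishes on $N\times\rr$ whenever $N\subset\rr^2$
is a null set. For such a partition we may therefore ignore any null set of the
plane when we verify (2).

\section{Partitions with one triple curve}
\label{sec:one}

Fix a function $g:\rr\to[0,\infty)$ with Lipschitz constant less than
$1/\sqrt3$, and set
\[
\gamma(s):=(g(s),s),\qquad\Gamma(s):=(g(s),s,s\,g(s)),\qquad D:=\{x>g(y)\}.
\]
The curve $\Gamma$ lies on the surface $t=xy$. We shall remove the part of this
surface over $D$, and replace it by two sheets issuing from $\Gamma$.

The maps $s\mapsto y_{\pm60}(\gamma(s))=(s\mp\sqrt3\,g(s))/2$ are bi-Lipschitz
homeomorphisms of $\rr$. Hence there are unique locally Lipschitz functions
$h_\pm$ such that
\[
w_\pm:=x_{\pm60}\,y_{\pm60}+h_\pm(y_{\pm60})
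\]
coincide with $xy$ along $\gamma$.

\begin{lemma}
\label{lem:w}
Over $D$, the function $w_\pm$ is a sheet with direction $e_{\pm60}$, and
$w_->w_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:ruled} we have $\nabla w_\pm+Jz=\sigma_\pm Je_{\pm60}$, where
$\sigma_\pm=2x_{\pm60}+h_\pm'(y_{\pm60})$. For almost every $s$, the function $g$
is differentiable at $s$ and $h_\pm$ is differentiable at
$y_{\pm60}(\gamma(s))$. For such $s$ we differentiate the equality $w_\pm=xy$
along $\gamma$. Since $\nabla(xy)+Jz=(0,2x)$, we obtain
\[
\sigma_\pm(\gamma(s))\,\frac{1\mp\sqrt3\,g'(s)}{2}=2g(s),
\]
and so $\sigma_\pm(\gamma(s))\ge0$.

Every point of the plane can be written in a unique way as
$\gamma(s)+re_{\pm60}$. By the bound on the Lipschitz constant of $g$, the point
lies in $D$ if and only if $r>0$, and in that case $x-g(y)\le r$. Therefore
\[
\sigma_\pm=\sigma_\pm(\gamma(s))+2r\ge2\,(x-g(y))>0
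\]
almost everywhere in $D$. This proves the first claim. It also gives
\[
\partial_x(w_--w_+)=\tfrac{\sqrt3}{2}\,(\sigma_-+\sigma_+)\ge2\sqrt3\,(x-g(y))
\]
almost everywhere in $D$. We integrate from $\gamma$ and use continuity to
conclude that $w_--w_+\ge\sqrt3\,(x-g(y))^2$ in $D$.
\end{proof}

Define $u_1:=w_-$ and $u_2:=w_+$ in $D$, and $u_1=u_2:=xy$ outside $D$. These
functions are locally Lipschitz. Let $\E^g=(E_1,E_2,E_3)$ be the corresponding
partition \eqref{eq:stack}.

\begin{proposition}
\label{prop:one}
The partition $\E^g$ is area-minimizing, and the set of points that belong to
the closures of its three chambers is the curve $\Gamma$.
\end{proposition}

\begin{proof}
The second assertion is immediate from Lemma~\ref{lem:w}. For the first one,
take
\[
\phi_1:=|x|,\qquad\phi_2:=\tfrac12|x|+\tfrac{\sqrt3}{2}\,y,\qquad\phi_3:=0,
\]
and $G:=\{x\ne0\}$. The gradients are $e_0,e_{60},0$ for $x>0$, and
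$e_{180},e_{120},0$ for $x<0$. In both cases they are the vertices of a unit
equilateral triangle, so that (1) in Theorem~\ref{thm:cal} holds.

Since $g\ge0$, we have $D\subset\{x>0\}$. Over $D$, the sheet $w_-$ separates
$E_1$ from $E_2$, and $\nabla(\phi_1-\phi_2)=e_{-60}$. The sheet $w_+$ separates
$E_2$ from $E_3$, and $\nabla(\phi_2-\phi_3)=e_{60}$. Outside $\overline D$ the
only interface is the graph of $xy$, which separates $E_1$ from $E_3$. It is a
sheet with direction $e_0$ for $x>0$ and $e_{180}$ for $x<0$, and these are the
values of $\nabla(\phi_1-\phi_3)$. Hence \eqref{eq:cond} holds on every
interface, and Theorem~\ref{thm:cal} applies.
\end{proof}

\begin{example}
Let $(s_k)$ be a dense sequence in $\rr$ with $|s_k|\le k$, and take
\[
g(s):=\frac12\sum_{k\ge1}2^{-k}\,|s-s_k|.
\]
This convex function has a corner at each $s_k$. So no subarc of the triple
curve of $\E^g$ is a $C^1$ submanifold.

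The construction commutes with dilations: $\delta_{1/\lambda}\E^g=\E^{g_\lambda}$,
where $g_\lambda(s):=g(\lambda s)/\lambda$. Thus
\[
g(s):=k_+\max\{s,0\}+k_-\max\{-s,0\},\qquad 0\le k_\pm<1/\sqrt3,
\]
gives a two-parameter family of area-minimizing cones. Their triple curve has a
corner at the origin unless $k_+=k_-=0$.

Finally, let $g(0):=0$ and $g(s):=\frac18|s|\,(2+\sin\log|s|)$ for $s\neq0$,
with the sine taken here in radians. Then $|g'|\le(2+\sqrt2)/8<1/\sqrt3$, and
$g_\lambda$ is periodic in $\log\lambda$. The blow-ups of $\E^g$ at the origin
are therefore the partitions $\E^{g_\lambda}$. There is a continuum of them, and
none is a cone, since the second chamber projects onto $\{x>g_\lambda(y)\}$.
\end{example}

\section{Partitions with several triple curves meeting at a point}
\label{sec:several}

The cones in this section are assembled from quadratic sheets. Let
$\psi,\theta,v$ satisfy $0<|\theta-\psi|<180$ and $v\sin(\theta-\psi)\ge0$. Let
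$\ell$ be the linear function with $\ell(e_\psi)=1$ and
$\ell(e_\theta)=v/\sin(\theta-\psi)$, and define
\[
q[\psi,\theta,v]:=y_\psi\,\ell.
\]
For any function $u$ we write $\bar u(x,y):=-u(x,-y)$.

\begin{lemma}
\label{lem:q}
The quadratic form $q=q[\psi,\theta,v]$ satisfies $q(e_\psi)=0$ and
$q(e_\theta)=v$. Over the open sector between $\psi$ and $\theta$ it is a sheet
with direction $e_\psi$, and it has the strict sign of $\theta-\psi$. Moreover,
$\bar q=q[-\psi,-\theta,-v]$.
\end{lemma}

\begin{proof}
We have $\ell=x_\psi+c\,y_\psi$ for some constant $c$. So
$\nabla q+Jz=2\ell\,Je_\psi$ by \eqref{eq:ruled}. In the open sector $\ell$ is
positive, because $\ell(e_\psi)>0$ and $\ell(e_\theta)\ge0$, and $y_\psi$ has the
sign of $\theta-\psi$. The last assertion follows from
$y_\psi(x,-y)=-y_{-\psi}(x,y)$.
\end{proof}

We now choose the pieces of the five-chamber cone. The subscripts indicate the
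chambers that each piece will separate. The first four are
\begin{align*}
q_{12}&:=q[0,120,0]=xy+y^2/\sqrt3, &&\text{positive in }(0,120),\\
q_{15}&:=q[180,120,0]=xy+y^2/\sqrt3, &&\text{negative in }(120,180),\\
q_{23}&:=q[-120,30,0]=\tfrac12(\sqrt3\,x-y)(x-\sqrt3\,y),
&&\text{positive in }(-120,30),\\
q_{23}'&:=q[180,30,0]=xy-\sqrt3\,y^2, &&\text{negative in }(30,180).
\end{align*}
The difference $q_{12}-q_{23}$ is negative at $e_0$ and positive at $e_{30}$. Let
$\alpha\in(0,30)$ be the largest angle in this interval at which it vanishes,
and set
\begin{align*}
q_{13}&:=q[-60,\alpha,q_{12}(e_\alpha)], &&\text{positive in }(-60,\alpha),\\
q_{35}&:=\bar q_{13}=q[60,-\alpha,-q_{12}(e_\alpha)],
&&\text{negative in }(-\alpha,60).
\end{align*}
Next, $q_{23}'-q_{35}$ is positive at $e_{30}$ and negative at $e_{60}$. Let
$\beta\in(30,60)$ be the smallest angle in this interval at which it vanishes,
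and set
\[
q_{25}:=q[120,\beta,q_{35}(e_\beta)],\qquad\text{negative in }(\beta,120).
\]
One finds $\alpha\approx17$ and $\beta\approx43$, but these values will not be
needed.

In the halfplane $y\ge0$ we define four functions by the table
\begin{equation}
\label{eq:u}
\begin{array}{c|cccc}
\text{sector}&u_1&u_2&u_3&u_4\\ \hline
{[0,\alpha]}&q_{13}&q_{13}&q_{35}&q_{35}\\
{[\alpha,30]}&q_{12}&q_{23}&q_{35}&q_{35}\\
{[30,\beta]}&q_{12}&q_{23}'&q_{35}&q_{35}\\
{[\beta,120]}&q_{12}&q_{25}&q_{25}&q_{25}\\
{[120,180]}&q_{15}&q_{15}&q_{15}&q_{15}
\end{array}
\end{equation}
and we extend them to $y\le0$ by $u_i:=\bar u_{5-i}$.

The definitions agree on the common rays. Indeed, $q_{13}=q_{12}=q_{23}$ on the
ray $\alpha$, and $q_{23}=q_{23}'=0$ on the ray $30$. Also
$q_{23}'=q_{35}=q_{25}$ on the ray $\beta$, and $q_{12}=q_{25}=q_{15}=0$ on the
ray $120$. The extension matches on the ray $0$ because $q_{35}=\bar q_{13}$, and
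on the ray $180$ because $q_{15}$ vanishes there. Hence the $u_i$ are locally
Lipschitz and homogeneous of degree two. The signs listed above and the choice
of $\alpha$ and $\beta$ give
\begin{equation}
\label{eq:order}
\begin{aligned}
&q_{13}>0>q_{35}&&\text{in }(-\alpha,\alpha),\qquad
&&q_{12}>q_{23}>0>q_{35}&&\text{in }(\alpha,30),\\
&q_{12}>0>q_{23}'>q_{35}&&\text{in }(30,\beta),\qquad
&&q_{12}>0>q_{25}&&\text{in }(\beta,120).
\end{aligned}
\end{equation}
So $u_1\ge u_2\ge u_3\ge u_4$, and \eqref{eq:stack} defines a partition
$\E=(E_1,\dots,E_5)$. The map $(x,y,t)\mapsto(x,-y,-t)$ exchanges $E_i$ and
$E_{6-i}$.

The calibration for $\E$ is given by the following functions.

\begin{lemma}
\label{lem:phi}
There are Lipschitz functions $\phi_1,\dots,\phi_5$ on $\rr^2$ whose gradients
are
\begin{equation}
\label{eq:phi}
\begin{array}{c|ccccc}
\text{\rm sector}&\nabla\phi_1&\nabla\phi_2&\nabla\phi_3&\nabla\phi_4&\nabla\phi_5\\
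\hline
(-30,30)&e_0&0&e_{60}&e_0&0\\
(30,120)&e_{60}&e_{120}&e_{60}&e_{60}&0\\
(120,150)&e_{180}&e_{120}&e_{180}&e_{180}&0\\
(150,210)&e_{180}&e_{120}&e_{120}&e_{120}&0\\
(210,240)&e_{180}&0&0&e_{120}&0\\
(240,330)&e_{300}&0&0&e_0&0
\end{array}
\end{equation}
They satisfy $|\nabla(\phi_i-\phi_j)|\le1$ almost everywhere, for all $i,j$.
\end{lemma}

\begin{proof}
In each sector let $\phi_i$ be the linear function with the indicated gradient.
Across the rays $30$, $120$, $150$, $210$, $240$ and $330$, the nonzero jumps of
the gradients are, respectively,
\[
\pm e_{120},\qquad\pm\sqrt3\,e_{30},\qquad\pm e_{60},\qquad\pm e_{120},\qquad
\pm\sqrt3\,e_{150},\qquad\pm e_{60}.
\]
Each jump is orthogonal to its ray. Hence the $\phi_i$ are continuous, and so
Lipschitz. The entries of each row belong to a set of the form
$\{0,e_\psi,e_{\psi+60}\}$, which has diameter one.
\end{proof}

\begin{theorem}
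\label{thm:main}
The partition $\E=(E_1,\dots,E_5)$ has the following properties.
\begin{enumerate}
\item Each chamber is a nonempty connected open cone. In particular, all five
chambers meet at the origin.
\item There are nine interfaces and six triple curves issuing from the origin,
with the incidences of the edges and vertices of a triangular prism.
\item $\E$ is area-minimizing in $\hh^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The chambers are open cones, since the $u_i$ are continuous and homogeneous of
degree two. The sets $E_1$ and $E_5$ are an epigraph and a subgraph. By
\eqref{eq:u}, \eqref{eq:order} and the symmetry, $E_2$, $E_3$ and $E_4$ are the
regions between two strictly ordered continuous graphs over the sectors
$(\alpha,120)$, $(-\beta,\beta)$ and $(-120,-\alpha)$, respectively. This proves
(1).

The same relations give the complete list of interfaces, which is displayed
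below. In the line labelled $ij$, the chamber $E_i$ lies above the graph and
$E_j$ lies below it. Each piece is used only inside the sector in which, by
Lemma~\ref{lem:q}, it is a sheet; its direction appears in the fourth column.
The last column is read off from \eqref{eq:phi}, with one entry for each value of
the pair $(\nabla\phi_i,\nabla\phi_j)$ over the sector.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|l}
ij&\text{graph of}&\text{over}&\text{direction}&\nabla\phi_i-\nabla\phi_j\\ \hline
12&q_{12}&(\alpha,120)&e_0&e_0-0,\quad e_{60}-e_{120}\\
13&q_{13}&(-\beta,\alpha)&e_{-60}&e_{300}-0,\quad e_0-e_{60}\\
14&\bar q_{25}&(-120,-\beta)&e_{-120}&e_{300}-e_0\\
15&q_{15}&(120,180)&e_{180}&e_{180}-0\\
15&\bar q_{15}&(180,240)&e_{180}&e_{180}-0\\
23&q_{23}&(\alpha,30)&e_{-120}&0-e_{60}\\
23&q_{23}'&(30,\beta)&e_{180}&e_{120}-e_{60}\\
25&q_{25}&(\beta,120)&e_{120}&e_{120}-0\\
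34&\bar q_{23}'&(-\beta,-30)&e_{180}&0-e_0\\
34&\bar q_{23}&(-30,-\alpha)&e_{120}&e_{60}-e_0\\
35&q_{35}&(-\alpha,\beta)&e_{60}&e_{60}-0\\
45&\bar q_{12}&(-120,-\alpha)&e_0&e_0-0
\end{array}
\]

Every pair of chambers except $(E_2,E_4)$ has an interface, which is a continuous
graph over one sector. The interfaces end on six curves, lying over the rays
$\alpha$, $\beta$, $120$, $-\alpha$, $-\beta$ and $-120$. The chambers that meet
along these curves are, in the same order,
\[
123,\qquad235,\qquad125,\qquad345,\qquad134,\qquad145.
\]
The first three curves are joined in a triangle by the interfaces of $E_2$, and
the last three by those of $E_4$. The remaining interfaces $13$, $35$ and $15$
join $123$ to $134$, $235$ to $345$, and $125$ to $145$. This proves (2).

To prove (3) we apply Theorem~\ref{thm:cal} to the functions of
Lemma~\ref{lem:phi}, with $G$ equal to the union of the six open sectors in
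\eqref{eq:phi}. Its first hypothesis holds by that lemma, for all ten pairs of
indices. From the identities $e_{\psi+60}-e_\psi=e_{\psi+120}$ and
$-e_\psi=e_{\psi+180}$, we see that each entry in the last column of the list
equals the direction in the same line. This is \eqref{eq:cond}. The finitely many
rays that have been omitted form a null set, and so the second hypothesis holds
too. Hence $\E$ is area-minimizing.
\end{proof}

The triple curves over the rays $\pm120$ are horizontal halflines. Along the
other four, away from the origin, the three horizontal normals are the sides of
an equilateral triangle, as in the classical $120$-degree rule.

\begin{example}[A tetrahedral cone]
Observe that $q_{23}(e_0)=\sqrt3/2$ and $q_{23}'(e_{60})=-\sqrt3/2$. We can
therefore define a locally Lipschitz function by $u(-z)=u(z)$ and
\[
u:=\begin{cases}
q_{23}&\text{in }[0,30],\\
q_{23}'&\text{in }[30,60],\\
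q[120,60,-\sqrt3/2]&\text{in }[60,120],\\
q[120,180,\sqrt3/2]&\text{in }[120,180].
\end{cases}
\]
We cut each side of its graph with a vertical plane, and obtain four cones
\begin{align*}
T_1&:=\{t>u,\ y>0\},&T_3&:=\{t<u,\ y_{60}<0\},\\
T_2&:=\{t>u,\ y<0\},&T_4&:=\{t<u,\ y_{60}>0\}.
\end{align*}
Any two of them have an interface, and there are four triple curves, over the
rays $0$, $60$, $180$ and $240$. Take functions $\phi_1,\dots,\phi_4$, linear on
each side of the line $y_{30}=0$, with gradients
\[
(0,\ e_0,\ e_{60},\ 0)\ \text{ in }(-150,30),\qquad
(0,\ e_0,\ e_0,\ e_{-60})\ \text{ in }(30,210).
\]
The jumps are multiples of $e_{120}$, so that these functions are Lipschitz. On
each side the gradients are vertices of a unit equilateral triangle.

By Lemma~\ref{lem:q}, the graph of $u$ consists of the following sheets. The
interface $13$ has direction $e_{-120}$ over $(0,30)$ and $e_{180}$ over
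$(30,60)$. The interface $14$ has direction $e_{120}$ over $(60,180)$. The
interface $24$ has direction $e_{60}$ over $(180,210)$ and $e_0$ over
$(210,240)$. The interface $23$ has direction $e_{300}$ over $(240,360)$. In
each case \eqref{eq:cond} holds. On the two vertical interfaces,
\[
\nu_{T_1}=-Je_0=J\nabla(\phi_1-\phi_2),\qquad
\nu_{T_3}=Je_{60}=J\nabla(\phi_3-\phi_4).
\]
These two interfaces meet the plane $y_{30}=0$ only along the $t$-axis, which
carries no area. By Theorem~\ref{thm:cal}, with $G=\{y_{30}\neq0\}$, the
partition $(T_1,T_2,T_3,T_4)$ is area-minimizing.
\end{example}

\end{document}
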